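# A MORERA TYPE CRITERION FOR BOUNDARY DISTANCE FUNCTIONS

Claude

*Autonomous unpublished manuscript*

## Introduction

We determine which functions are boundary distance functions of Riemannian surfaces near a convex boundary point. All data are $C^\infty$ unless stated otherwise, and $\Delta$ is the unit disc.

Let $s$ be arc length on the boundary of a surface, near a point $s=0$ of positive geodesic curvature. The distance through the surface between boundary points $s\le s'$ has the form
$$\ell(s,s')=(s'-s)-q(s,s')(s'-s)^3,\qquad q(s,s')=q(s',s),\quad q(0,0)>0. \tag{1}$$
Now let $\ell$ be any function of the form (1) near the origin. The equation $\cos\vartheta=-\partial_s\ell$ defines a smooth function $\vartheta(s,s')$ with the sign of $s'-s$. If $\ell$ comes from a surface, the geodesic from $s$ to $s'$ meets the boundary at the angles $\vartheta(s,s')$ and $\vartheta(s',s)$.

Consider maps $\Phi(s,\mu)=(a,b)\in\mathbf C^2$ defined for small real $s$ and $\mu\in\bar\Delta$. We call $\Phi$ *admissible* if it is holomorphic in $\mu$, with $a$ odd and $b$ even in $\mu$, and
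$$\Phi\big(s,e^{i\vartheta(s,s')}\big)=\Phi\big(s',e^{i\vartheta(s',s)}\big). \tag{2}$$
By (2), the determinant $J=\det(\partial_\mu\Phi,\partial_s\Phi)$ vanishes at $\mu=\pm1$.

**Theorem.** *A function $\ell$ of the form (1) is, near the origin, the boundary distance function of a Riemannian surface with strictly convex boundary if and only if there is an admissible map $\Phi$ such that $\Phi(0,\cdot)$ is injective on $b\Delta$ and $J(0,\mu)/(1-\mu^2)$ has no zeros in $\bar\Delta$.*

The criterion involves only the boundary. It asks for two independent functions on the space of pairs $\{s,s'\}$, suitably enlarged, that extend holomorphically from each curve of a one parameter family. Admissibility is thus a linear moment condition of Morera type. In Section 2 we show that the criterion holds whenever $\ell$ is real analytic, and we give a version for the whole boundary of a disc. That version is restricted to data close to the Euclidean data. For general global data the problem remains open.

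The corresponding uniqueness question is the boundary rigidity problem of Michel [M]. Pestov and Uhlmann [PU2] solved it for simple surfaces. Stefanov, Uhlmann and Vasy [SUV] solved its local form in dimension at least three. In these results a metric is assumed to exist.

For rotation invariant data, existence goes back to Herglotz; see [PSU]. Solvability in analytic classes has been studied in the literature on the inverse kinematic problem, see [A], and we claim no priority for the analytic case.

Burago and Ivanov [BI] showed that small perturbations of the boundary distance function of a simple Finsler metric come from Finsler metrics. The Riemannian analogue is false; see Section 2.

When the metric is fixed, the range of the X-ray transform was described by Pestov and Uhlmann [PU1], and that of its non-abelian version by Bohr and Paternain [BP]. We know of no earlier necessary and sufficient condition for the existence of the smooth metric itself.

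The necessity of our condition is essentially the local blow-down theorem of Bohr, Monard and Paternain [BMP]. Our contribution is sufficiency. Steps 2 and 3 below adapt the construction by which LeBrun and Mason [LM1], [LM2] obtain Zoll structures from holomorphic discs. They produce a flow that need not be Riemannian.

To find the metric we use the method of Tumanov's Morera theorem in the strip [T]. A one parameter family of discs is glued by an involution along a totally real edge in $\mathbf C^2$. The edge of the wedge theorem and a deformation of discs enlarge the region of holomorphy. Liouville's theorem then removes the dependence on the auxiliary variable.

## 1. Proof of the main result

*Step 1.* We construct holomorphic first integrals and prove necessity.

For a function $u(z,\mu)$ on $U\times b\Delta$, $U\subset\mathbf C$, write $\mu=e^{i\theta}$ and $u=\sum u_k(z)\mu^k$. We call $u$ *fiberwise holomorphic* if $u_k=0$ for $k<0$, and we then extend it to $U\times\bar\Delta$. Consider a vector field
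$$X=\mu\,\partial_z+\bar\mu\,\partial_{\bar z}+(c\mu+\bar c\bar\mu)\,\partial_\theta,\qquad c=c(z), \tag{3}$$
with flow $\varphi_t$. It shifts the index $k$ by $\pm1$. If $c=i\partial_z\lambda$ with $\lambda$ real, then $X$ is $e^\lambda$ times the geodesic field of $e^{2\lambda}|dz|^2$. A fiberwise holomorphic solution of $Xh=0$ satisfies
$$\partial_{\bar z}h+\mu^2\partial_zh+i(c\mu^2+\bar c)\mu\,\partial_\mu h=0\quad\text{in }U\times\bar\Delta. \tag{4}$$

The next lemma is a perturbative form of the holomorphic integrating factors of Salo and Uhlmann [SU], and its proof uses an idea from [PU2].

**Lemma.** *Let $F$ be odd in $\mu$ and supported in $|z|<3$, with $F_k=0$ for $k<-1$. If $c$ is small in $C^\infty$, then $Xw=F$ has an even fiberwise holomorphic solution over $|z|<2$. Given $l$, for sufficiently small $c$ one can take $\|w\|_{C^l}\le C\|F\|_{C^{l'}}$ with $C,l'$ independent of $c$.*

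*Proof.* Let $R$ be large and $T=R+10$. For small $c$, orbits starting over $|z|<3$ are close to straight lines for $|t|\le T$. Over $|z|<3$ the functions
$$v=\int_{-T}^0F\circ\varphi_t\,dt,\qquad G\psi=\int_{-T}^T\psi\circ\varphi_t\,dt,\quad \psi\in C_0^\infty(|z|<R),$$
therefore satisfy $Xv=F$ and $XG\psi=0$.

The operator $L\psi=(G\psi)_0$ has a kernel $\mathcal K/|z'-z|$, where $\mathcal K$ is smooth in $z$ and in the polar coordinates of $z'-z$, and depends continuously on $c$. So $L$ is a pseudodifferential operator of order $-1$ that depends continuously on $c$. For $c=0$ it equals $\Lambda^{-1}$, where $\Lambda=|D|/2$.

Take cutoffs $\eta,\eta_1$ supported in $|z|<3$, with $\eta=1$ on $|z|\le2$ and $\eta_1=1$ on $\operatorname{supp}\eta$. Take a cutoff $\chi$ supported in $|z|<R$ and equal to $1$ on $|z|\le R/2$. Put
$$K=\eta(1-L\chi\Lambda)\eta_1 .$$
The kernel of $\Lambda$ decays like $|z|^{-3}$. Hence for $c=0$ the operator $K$ is smoothing, with norm $O(R^{-2})$ on a given Sobolev space. Fix $R$ large and then take $c$ small. Then $1-K$ is elliptic, and it is invertible on that space with a uniform bound.

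Solve $\partial_{\bar z}\beta=F_{-1}$ by the Cauchy transform, and put $\psi=(1-K)^{-1}\eta(\beta-v_0)$. This function is smooth and supported in $\operatorname{supp}\eta$, and $L\chi\Lambda\psi=\beta-v_0$ on $|z|<2$. So $W=v+G\chi\Lambda\psi$ satisfies $XW=F$ and $W_0=\beta$ there.

Let $w=\sum_{k\ge0}W_{2k}\mu^{2k}$. The coefficients of $Xw$ with odd index $k\ge1$ are those of $XW$. The coefficient with index $-1$ is $\partial_{\bar z}\beta=F_{-1}$, and the others vanish. The estimate follows from the construction. ∎

A dilation replaces $c(z)$ by $\epsilon c(\epsilon z)$, so the lemma applies to every field (3) near a given point. Use it, after cutting off the right sides, to solve
$$Xw=-i(c\mu+\bar c\bar\mu),\qquad Xw'=2i\bar z\mu^2(c\mu+\bar c\bar\mu).$$
Then $\Psi=(\mu e^w,\ z-\mu^2\bar z+w')$ is fiberwise holomorphic and $X\Psi=0$. It is as close as we wish to
$$\Psi_0=(\mu,\ z-\mu^2\bar z).$$
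In particular $\det(\partial_\mu\Psi,\partial_z\Psi)\ne0$, and $\Psi(0,\cdot)$ is injective on $b\Delta$.

Suppose $\ell$ comes from a surface. Extend the metric across the boundary and choose an isothermal coordinate in which the surface lies to the left of its boundary $z(s)$, with $z(0)=0$. Put $\tau=z'/|z'|$ and $\Phi(s,\mu)=\Psi(z(s),\tau(s)\mu)$. Since $\Psi$ is constant on geodesics, (2) holds. By (4),
$$J=\tau z'(1-\mu^2)\det(\partial_\mu\Psi,\partial_z\Psi).$$
This proves necessity. From now on $\ell$ and $\Phi$ are given, and we construct the surface.

*Step 2.* We glue the boundaries of the discs $\Phi(s,\cdot)$ into a totally real surface and find all nearby symmetric discs attached to it.

Let $P(a,b)=(-a,b)$, so that $\Phi(s,-\mu)=P\Phi(s,\mu)$. At the origin $J=\partial_\mu a\,\partial_sb\ne0$. After affine changes of $a$ and $b$ we may assume that $\partial_\mu a=\partial_sb=1$ and $b=0$ there.

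Near $(0,1)$ use $(s,s')$ as coordinates on $\mathbf R\times b\Delta$, through $\theta=\vartheta(s,s')$. By (2) and Whitney's theorem on even functions, $\Phi$ is a smooth function of
$$m=s+s',\qquad r=(s'-s)^2 .$$
Extend it smoothly to $r<0$. Since $J(0,\cdot)$ has a simple zero at $\mu=1$, we get $\det(\partial_m\Phi,\partial_r\Phi)\ne0$ at the origin. Use $P$ to make the same extension near $(0,-1)$.

At the other points of $\{0\}\times b\Delta$ we have $J\ne0$. Since $\Phi(0,\cdot)$ is injective on $b\Delta$, these pieces form, near the circle $\Phi(0,b\Delta)$, an embedded totally real annulus $N$. It is invariant under $P$ and contains $\Phi(s,b\Delta)$ for small $s$.

Differentiating (2) gives $\partial_s\Phi=\kappa\,\partial_\theta\Phi$ at $(0,\pm1)$, where $\kappa=2\partial_{s'}\vartheta(0,0)$. Hence
$$e_1=\partial_\mu\Phi(0,\mu),\qquad e_2=\frac{(\partial_s\Phi-i\kappa\mu\,\partial_\mu\Phi)(0,\mu)}{1-\mu^2}$$
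are holomorphic and smooth on $\bar\Delta$. By hypothesis they form a frame. On $b\Delta$ we have $1-\mu^2=-2i\mu\sin\theta$, so $TN$ is spanned over $\mathbf R$ by $i\mu e_1$ and $i\mu e_2$. At $\mu=\pm1$ this follows by continuity.

Write a nearby disc with $A(-\mu)=PA(\mu)$ as $A=\Phi(0,\cdot)+v_1e_1+v_2e_2$. Here $v=(v_1,v_2)$ is holomorphic, $v_1$ is odd and $v_2$ is even. The disc is attached to $N$ if and only if
$$\operatorname{Re}(\bar\mu v)=\mathcal R\big(\mu,\operatorname{Im}(\bar\mu v)\big)\quad\text{on }b\Delta, \tag{5}$$
where $\mathcal R(\mu,y)=O(|y|^2)$ describes $N$ as a graph over its tangent plane. Since $PN=N$, both sides of (5) have an even first component and an odd second component.

In Hölder spaces, $v\mapsto\operatorname{Re}(\bar\mu v)$ maps onto such pairs. Its kernel consists of
$$v_1=it\mu,\qquad v_2=\zeta-\mu^2\bar\zeta,\qquad t\in\mathbf R,\ \zeta\in\mathbf C .$$
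By the implicit function theorem, the small solutions of (5) form a manifold of dimension three. They are smooth up to $b\Delta$, jointly in $\mu$ and the parameters, by the standard regularity theory for this equation; see [F], [BER].

As coordinates on this manifold we can use $z=A_2(0)$ and $\operatorname{Im}A_1'(0)$. Let $\Psi(z,\cdot)$ be the disc for which the latter is zero. Then $\Psi(z,0)=(0,z)$, and at $z=0$
$$\partial_z\Psi\equiv e_2,\qquad \partial_{\bar z}\Psi\equiv-\mu^2e_2\pmod{e_1}. \tag{6}$$
After a small rotation of $\mu$, the disc $\Phi(s,\cdot)$ belongs to this family. Thus
$$\Phi(s,\mu)=\Psi(z(s),\tau(s)\mu),\qquad z(s)=b(s,0),\quad|\tau|=1. \tag{7}$$
Denote the curve $z(s)$ by $\Gamma$. We have $z'(0)=\tau(0)=1$.

*Step 3.* We show that the level curves of $\Psi$ over $b\Delta$ are the orbits of a field (3), for which $\Gamma$ is strictly convex.

By (6), $\partial_\mu\Psi$ and $\partial_z\Psi$ are independent on $U\times\bar\Delta$ for a small disc $U$ about $0$. So there are unique $\alpha,\beta$ with
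$$\partial_{\bar z}\Psi+\alpha\,\partial_z\Psi+\beta\,\partial_\mu\Psi=0 .$$
They are holomorphic in $\mu$, $\alpha$ is even, $\beta$ is odd, and $\alpha(z,0)=0$.

Since $\Psi$ maps $U\times b\Delta$ into the surface $N$, over $b\Delta$ this relation is a multiple of a real one. Hence $|\alpha|=1$ there, and $\alpha(z,\cdot)$ is a Blaschke product. By (6) and continuity its degree is two, so $\alpha=e^{2i\psi(z)}\mu^2$ with $\psi(0)=0$. After a rotation of $\mu$ depending on $z$, we may assume that $\alpha=\mu^2$.

The real relation now reads $X\Psi=0$, with
$$X=\mu\partial_z+\bar\mu\partial_{\bar z}-i\bar\mu^2\beta\,\partial_\theta .$$
The last coefficient is real and odd, and has no Fourier terms of index below $-1$. So $X$ has the form (3).

The map $\Psi:U\times b\Delta\to N$ is a submersion. We work in a flow box of $X$ around $\{0\}\times b\Delta$, in which the fibers of $\Psi$ are single orbits.

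Let $y$ be a defining function of $\Gamma$. The Jacobian of $\Psi:\Gamma\times b\Delta\to N$ is a nonvanishing multiple of $Xy$. By (2) and (7) it vanishes in the directions $\pm\tau(s)$. Therefore $\tau=z'/|z'|$.

In the coordinates $(s,s')$ this Jacobian is a nonvanishing multiple of $s'-s$. On the diagonal the kernel of the differential is spanned both by $X$ and by $\partial_{s'}-\partial_s$. Hence $X^2y\ne0$ at $(0,1)$. It has the same value at $(0,-1)$, because $\mu\mapsto-\mu$ reverses $X$.

For a large constant $C$ and a suitable sign, $\rho=e^{\pm Cy}-1$ therefore satisfies
$$X^2\rho>0\quad\text{near }\{0\}\times b\Delta. \tag{8}$$
Put $M=\{\rho\le0\}$ and $\Omega=\{\rho>0\}$.

*Step 4.* We prove that a smooth solution of $Xh=0$ that is fiberwise holomorphic over $\Omega$ is fiberwise holomorphic over a neighborhood of $0$.

Regard $h$ as a function on $N$. The map $(n,v)\mapsto n+iv$ identifies a neighborhood of the zero section of $TN$ with a neighborhood of $N$ in $\mathbf C^2$. An open set $Q$ of unit tangent vectors defines a wedge
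$$W(Q,\delta)=\{n+itv:\ (n,v)\in Q,\ 0<t<\delta\}.$$
Call a nonzero tangent vector *good* if $h$ extends holomorphically, and continuously up to the edge, to such a wedge with $Q$ containing the direction of the vector. Good vectors form an open set. We use two classical facts about a smooth totally real edge.

(U) A holomorphic function on a connected wedge that is continuous up to the edge and zero on it vanishes identically (Pinchuk [P]).

(E) If two independent vectors at a point are good, so are their positive linear combinations (the edge of the wedge theorem; Ayrapetian and Henkin [AH], see also [BCT]).

By (U), the local extensions along a compact set of good directions fit together on one wedge.

Put $V=\partial_\theta\Psi$ and $Y=[X,\partial_\theta]$. The fields $X,Y,\partial_\theta$ form a frame, so $V$ and $Y\Psi$ form a basis of $TN$. Along an orbit the point $\Psi$ is fixed, and
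$$V\circ\varphi_t=V+t\,Y\Psi+O(t^2). \tag{9}$$
Hence $(\Psi,V/|V|)$ is a local diffeomorphism from $U\times b\Delta$ to the unit tangent bundle of $N$. Moreover,
$$\Psi(z,(1-t)\mu)=\Psi(z,\mu)+itV(z,\mu)+O(t^2).$$
So in the coordinates $(n,v,t)$ of a wedge, $\Psi$ is a local diffeomorphism up to $t=0$.

By (4), $\Psi$ is also a local diffeomorphism on $U\times\Delta$. Over $\Omega$, the function $h$ and the components of $\Psi$ are annihilated by the same two independent vector fields, namely $\partial_{\bar\mu}$ and the one in (4). So $h\circ\Psi^{-1}$ is holomorphic. It follows that $V(z,\mu)$ is good for $z\in\Omega$, with extension $h\circ\Psi^{-1}$.

Let $E=2i(\rho_z\partial_{\bar z}-\rho_{\bar z}\partial_z)$. Its $Y$-component in the above frame is $X\rho$. By (9), for small $k\ge0$ the vector $V+kE\Psi$ at $(p,\mu)$ is a positive multiple of $V\circ\varphi_t(p,\mu)$. Here $t=O(k)$, and $t$ has the sign of $kX\rho(p,\mu)$. There are three cases to consider.

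* If $p\in\Omega$, then $\rho\circ\varphi_t>0$ by (8), so the vector is good for all small $k\ge0$.
* If $p=0$, $X\rho\ne0$ and $k>0$, the vector is good for the same reason.
* If $p=0$ and $X\rho=0$, the vector has the direction of $V$. By (8) the orbit lies over $\Omega$ for all small $t\ne0$. By (9), $V$ is a positive combination of the good vectors $V\circ\varphi_t$ and $V\circ\varphi_{-t}$, so it is good by (E).

Fix a small $k_0>0$. By openness, $V+k_0E\Psi$ is good for all $\mu$ and all $p$ in a small closed disc $B$ about $0$. Choose $p_1\in B\cap\Omega$ and put
$$S=(B\times\{k_0\})\cup(\{p_1\}\times[0,k_0]).$$
This set is compact and connected. Let $H$ be the extension of $h$ to a wedge $W$ that contains the directions $V+kE\Psi$ for all $(p,k)\in S$ and $\mu\in b\Delta$. Consider the discs
$$A_{p,k,\epsilon}(\mu)=\Psi(p,(1-\epsilon)\mu)+i\epsilon k\,E\Psi(p,\mu).$$
On $b\Delta$ they equal $\Psi+i\epsilon(V+kE\Psi)+O(\epsilon^2)$. For small $\epsilon>0$, all their boundaries lie in $W$.

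In the complex Banach space of analytic discs continuous on $\bar\Delta$, the discs with boundary in $W$ form an open set. On this set the moments
$$I_j(A)=\int_{b\Delta}H(A(\mu))\,\mu^j\,d\mu,\qquad j\ge0,$$
are holomorphic functions of $A$.

Every disc $A$ close to $A_{p_1,0,\epsilon}$ lifts through $\Psi$ to a disc $\tilde A$ in $\Omega\times\Delta$. The function $h\circ\tilde A$ is holomorphic, and for small $\epsilon$ it equals $H\circ A$ on $b\Delta$, by (U). So all $I_j$ vanish near $A_{p_1,0,\epsilon}$. Hence they vanish on its connected component, which contains $A_{p,k_0,\epsilon}$ for every $p\in B$. Letting $\epsilon\to0$, we obtain
$$\int_{b\Delta}h(p,\mu)\,\mu^j\,d\mu=0,\qquad p\in B,\ j\ge0 .$$
This is the assertion of Step 4.

*Step 5.* We show that over $M$ the orbits of $X$ are the geodesics of a metric with boundary distance $\ell$.

Consider the form $\omega=d(\cos\theta\,ds)=\sin\theta\,ds\wedge d\theta$ on the domain of $\Phi|_{b\Delta}$. Near $(0,1)$ it equals $\partial_s\partial_{s'}\ell\,ds\wedge ds'$. By (1), this is $dm\wedge dr$ times a smooth nonvanishing function of $(m,r)$. After an extension to $r<0$, it defines an area form $\omega$ on $N$ with $P^*\omega=-\omega$. Write
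$$\Psi^*\omega=\pm e^{u}\,\iota_X(\sigma\wedge d\theta),$$
where $\sigma$ is Euclidean area in the $z$-plane. The function $u(z,\mu)$ is real and even in $\mu$. Since $\Psi^*\omega$ is closed,
$$Xu=-\operatorname{div}X=-i(c\mu-\bar c\bar\mu). \tag{10}$$
In the parametrization (7), $\iota_X(\sigma\wedge d\theta)$ restricts over $\Gamma$ to $\pm|z'(s)|\sin\theta\,ds\wedge d\theta$. Thus
$$e^u|z'(s)|=1\quad\text{over }\Gamma. \tag{11}$$

We claim that every derivative $\partial_y^ju$ is independent of $\mu$ over $\Gamma$. Use coordinates $(s,y)$ in the $z$-plane. The case $j=0$ is (11). Suppose the claim holds up to order $j$, and apply $\partial_y^j$ to (10). All coefficients of $X$ are linear combinations of $\mu$ and $\bar\mu$. Hence so is $(Xy)\,\partial_y^{j+1}u$ over $\Gamma$. Such a combination that vanishes at the zeros of $Xy$ is a multiple of $Xy$ with a factor independent of $\mu$. This proves the claim.

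Define $u^-=\sum_{k<0}u_k\mu^k$ over $M$ and $u^-=0$ over $\Omega$. By the claim, $u^-$ is smooth. By (10) and evenness, $F=Xu^-$ has only a term of index $-1$. The lemma gives a fiberwise holomorphic $w$ near $0$ with $Xw=F$.

The function $h=w-u^-$ satisfies $Xh=0$ and is fiberwise holomorphic over $\Omega$. By Step 4, $u^-=0$ near $0$. So over $M$ the function $u$ is both real and fiberwise holomorphic. By reflection in $b\Delta$ and Liouville's theorem, it does not depend on $\mu$.

Now (10) gives $c=i\partial_zu$ on $M$. Hence the orbits of $X$ are the geodesics of
$$g=e^{2u}|dz|^2 .$$
By (11), $s$ is arc length on $\Gamma$, and by (8) the boundary $\Gamma$ is strictly convex.

Let $s<s'$ be small. By (2) and (7), the geodesic that leaves $z(s)$ at the angle $\vartheta(s,s')$ arrives at $z(s')$. By (8) it stays in $M$ between these points. The first variation formula gives
$$\partial_s\operatorname{dist}_g(z(s),z(s'))=-\cos\vartheta(s,s')=\partial_s\ell(s,s').$$
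Both the distance and $\ell$ vanish for $s=s'$, so they coincide. The theorem is proved.

## 2. Analytic data and data on the whole circle

For analytic data the criterion is automatically satisfied.

**Corollary.** *Every real analytic function of the form (1) is, near the origin, the boundary distance function of a Riemannian surface.*

*Proof.* Let $s,s',\mu$ be complex, and let $D=\{s=0,\ |\mu|<2\}$. Near $(0,1)$ the map $(s,\mu)\mapsto(m,r)$ sends $D$ biholomorphically to an arc of the parabola $r=m^2$. Along $D$ it is a local biholomorphism except at $\mu=1$, where its Jacobian has a simple zero.

Replace a neighborhood of the part of $D$ near $\mu=1$ by a thin neighborhood of this arc, glued by this map. Do the same symmetrically near $\mu=-1$. We obtain a complex surface containing $D$, with an involution $P$ induced by $\mu\mapsto-\mu$. We also obtain a holomorphic map $\pi$ from a neighborhood of $D$ in $\mathbf C^2$ to this surface. It is the identity on $D$ and satisfies (2).

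A Stein submanifold has a Stein neighborhood (Siu [S]), and hence a neighborhood biholomorphic to one of the zero section of its normal bundle (the Docquier–Grauert theorem). That bundle is trivial on a disc. So there are coordinates $(a,b)$ near $D$ with $a=\mu$ and $b=0$ on $D$.

Replace $a$ by $(a-a\circ P)/2$. Write $b\circ P=fb$. Then $f\cdot(f\circ P)=1$, and $f=1$ on the fixed curve $\mu=0$. Replace $b$ by $b\sqrt f$, using the root equal to $1$ on that curve. Now $a$ is odd and $b$ is even, and $\Phi=(a,b)\circ\pi$ satisfies the conditions of the theorem. ∎

We turn to a closed boundary of length $2\pi$. Its signed distance is a smooth function on $\mathbf R^2$ with
$$\ell(s',s)=\ell(s,s'+2\pi)=-\ell(s,s'),\qquad \partial_{s'}\ell(s,s)=1. \tag{12}$$
The Euclidean disc gives $\ell_0=2\sin\frac{s'-s}2$. For $\ell$ close to $\ell_0$, the function $\vartheta$ extends smoothly to $\mathbf R^2$ and is close to $(s'-s)/2$. We now call $\Phi$ admissible if it is $2\pi$-periodic in $s$, has the same holomorphy and parity as before, and satisfies (2) for all $s,s'$. For $\ell_0$ an admissible map is
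$$\Phi_0(s,\mu)=\big(ie^{is}\mu,\ e^{is}(1+\mu^2)\big).$$
Closeness below refers to the $C^\infty$ topology. A metric on the disc is *simple* if the boundary is strictly convex and there are neither trapped geodesics nor conjugate points.

**Theorem′.** *Let $\ell$ satisfy (12) and let $\Phi$ be admissible for $\ell$. If $(\ell,\Phi)$ is sufficiently close to $(\ell_0,\Phi_0)$, then $\ell(s,s')$, $s\le s'\le s+2\pi$, is the boundary distance function of a simple metric on the disc.*

*Conversely, let a neighborhood of $(\ell_0,\Phi_0)$ be given. Every metric on the disc with boundary length $2\pi$ that is sufficiently close to the Euclidean metric gives such a pair in this neighborhood.*

*Proof.* A metric close to the Euclidean one extends to the plane, and has an isothermal coordinate close to the identity in which $c$ is small. Step 1 gives $\Psi$ close to $\Psi_0$, and its restriction to the boundary is the required $\Phi$. This proves the converse.

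For the direct statement, we run Steps 2–5 over the whole disc. By (2), $\Phi$ is a smooth function of
$$m=\frac{s+s'}2\in\mathbf R/2\pi\mathbf Z,\qquad r=\cos\frac{s'-s}2\in[-1,1],$$
close to $\Phi_0=(ie^{im},2re^{im})$. Extend it to $|r|\le2$, preserving closeness and the symmetry $P$. Its image $N$ is close to the Euclidean annulus $N_0$.

The discs $\Psi_0(z,\cdot)$, $|z|\le3/2$, are attached to $N_0$. Along them $TN_0$ is spanned by $i\mu e_1$ and $i\mu e_2$, where $e_1=\partial_\mu\Psi_0$ and $e_2=\partial_z\Psi_0$. So equation (5) has the same linear part at each of these discs. With the normalization $v_2(0)=\operatorname{Im}v_1'(0)=0$, the implicit function theorem with parameters gives a family $\Psi$ attached to $N$ and close to $\Psi_0$.

By uniqueness, (7) holds with $z(s)$ close to $e^{is}$. Let $M$ be the closed domain bounded by this curve. Step 3 gives a field (3) with $c$ small. As in Step 5 we obtain $u$, which is close to zero, and the smooth function $u^-$, which vanishes outside $M$.

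Suppose $u^-\ne0$. Let $p$ be a point farthest from $z=2$ in the projection of its support to the plane. The function $\rho=|z-2|^2-|p-2|^2$ has $d\rho(p)\ne0$ and satisfies (8), since $c$ is small. Also $u^-=0$ where $\rho>0$. The lemma and Step 4, applied at $p$, show that $u^-=0$ near $p$. This is a contradiction.

Hence $u$ does not depend on $\mu$ over $M$, and $X$ generates the geodesics of $g=e^{2u}|dz|^2$. This metric is close to the Euclidean one, so it is simple. The last paragraph of Step 5 shows that its boundary distance is $\ell$. ∎

**Remark.** The hypothesis on $\Phi$ in Theorem′ is a real restriction, as the classical argument of Besicovitch shows. Let $\chi\ge0$ be a nonzero bump function on the set of chords of the circle, supported on chords that are nondegenerate and neither horizontal nor vertical. Put $\ell=\ell_0-\epsilon\chi$ for $s\le s'\le s+2\pi$, with $\epsilon>0$ small.

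Suppose $\ell$ comes from a simple metric. The functions $\cos s$ and $\sin s$ are $1$-Lipschitz for $\ell$, so they have $1$-Lipschitz extensions to the disc. By Stokes' theorem the area is at least $\pi$.

On the other hand, by Santaló's formula the area equals
$$\frac1{2\pi}\int_0^{2\pi}\!\!\int_s^{s+2\pi}\ell\,\partial_s\partial_{s'}\ell\;ds'\,ds .$$
This is $\pi$ at $\epsilon=0$, and its derivative there is $-\frac1\pi\iint\chi\,\partial_s\partial_{s'}\ell_0<0$. So no such metric exists.
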